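\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\MainThm}{Let $F_\alpha$ be a connected component of the fixed locus and $F_\alpha^s$ its stable part. Then $\cL_\alpha$ is a $\C^*$-invariant locally closed subvariety of $\cM$. Over $F_\alpha^s$ it is smooth and Lagrangian, and the limit map is a Zariski locally trivial fibration in affine spaces. At every $\cE\in F_\alpha^s$,
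\[T_{\cE}\cL_\alpha=T^0_{\cE}\cM\oplus\bigoplus_{j\ge2}T^j_{\cE}\cM.\]}

\newcommand{\NilThm}{A fixed point of type $(1,\ldots,1)$ is $Z$-very stable if and only if the divisors $\delta_1,\ldots,\delta_{n-1}$ are pairwise disjoint and $\delta_2,\ldots,\delta_{n-2}$ are reduced.}

\newcommand{\CountThm}{Let $n\ge3$, suppose that $F_m$ is non-empty, and let $a\in\cA$ be generic in the sense of Definition \ref{def:generic}. Then
\[|\cL_m\cap h^{-1}(a)|=n^{2g}\,\varepsilon\prod_{1\le i<n/2}\binom{\binom ni(2g-2)}{m_i,\,m_{n-i}},\]
where $\varepsilon=1$ for odd $n$ and $\varepsilon=2^{m_{n/2}}\binom{\binom{n}{n/2}(g-1)}{m_{n/2}}$ for even $n$.}

\title{Zero velocity Lagrangians as linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gothen, Oliveira and Pereira have shown that the Higgs bundles which reach a component of $\C^*$-fixed points with zero velocity form a Lagrangian affine fibration over it. Their proof uses harmonic metrics and gauge-theoretic slices. We give an elementary proof: in an equivariant projective embedding the locus is a linear section of the moduli space, and the theorem follows by comparing weights in Taylor series. For fixed points of type $(1,\ldots,1)$ we then identify the velocity with a tuple of partial traces of the Higgs field. This gives short proofs of their classification of $Z$-very stable points and of their formula for the intersection with a generic Hitchin fiber.
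\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cM$ be the moduli space of $\SL(n,\C)$-Higgs bundles on a compact Riemann surface $X$ of genus $g\ge2$, and let $h:\cM\to\cA$ be the Hitchin map \cite{Hit}. Complex Lagrangians in $\cM$ support the branes on one side of mirror symmetry, and the $\C^*$-action which scales the Higgs field is a good source of them. For example, the upward flow of a stable fixed point is Lagrangian \cite{CW,HH}.

Gothen, Oliveira and Pereira \cite{GOP} recently attached a Lagrangian to a whole component $F_\alpha$ of the fixed locus. Each orbit $t\mapsto(E,t\Phi)$ extends across $t=0$. Their \emph{zero velocity locus} $\cL_\alpha$ consists of the Higgs bundles for which, at $t=0$, this curve lies in $F_\alpha$ and has vanishing derivative. Our first purpose is to give a simpler proof of their main result \cite[Theorem 3.6]{GOP}. We write $T^j_\cE\cM$ for the subspace of weight $j$ in the tangent space at a fixed point $\cE$.

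\medskip
\noindent\textbf{Theorem \ref{thm:main}.} {\itshape\MainThm}
\medskip

Stability is implicit in \cite{GOP}, where the spaces $T^j_\cE\cM$ and the local charts are introduced only at stable points. It cannot be dropped, because the fiber dimension may jump at a strictly polystable point (Remark \ref{rmk:singular}).

The proof in \cite{GOP} modifies the Hodge slices of Collier and Wentworth \cite{CW}, which are defined by means of the harmonic metric. It identifies the resulting patches with pieces of $\cL_\alpha$, and concludes with the Białynicki-Birula theorem, the Kuranishi map and the known dimension of upward flows. We need none of these. In an equivariant projective embedding of $\cM$, the locus $\cL_\alpha$ is cut out by the coordinates whose weights lie outside
\[S=\{0,2,3,4,\ldots\}.\]
Since $S$ is closed under addition, this linear section is smooth. Since the symplectic form has weight $1\notin S$, it is isotropic. Since $j\mapsto1-j$ exchanges $S$ with its complement, it has half the dimension of $\cM$.

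We then turn to fixed points of type $(1,\ldots,1)$. These are chains of line bundles whose maps vanish on divisors $\delta_1,\ldots,\delta_{n-1}$. A Higgs bundle flowing to such a point carries a full flag $E_\bullet$, and we show in Proposition \ref{prop:velocity} that its velocity is the tuple of traces of $\Phi$ on $E_i|_{\delta_i}$. Two more results of \cite{GOP} then become local questions about the characteristic polynomial. The first, equivalent to \cite[Theorem 4.16]{GOP}, describes the \emph{$Z$-very stable} fixed points, those which no other nilpotent Higgs bundle reaches with zero velocity.

\medskip
\noindent\textbf{Theorem \ref{thm:nil}.} {\itshape\NilThm}
\medskip

The second is the intersection formula \cite[Theorem 5.12]{GOP}. Let $F_m$ be the locus of type $(1,\ldots,1)$ fixed points with $\deg\delta_i=m_i$, and let $\cL_m$ be the zero velocity locus over it. The symbol $\binom{N}{p,\,q}$ counts ordered pairs of disjoint subsets, of sizes $p$ and $q$, in a set of size $N$.

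\medskip
\noindent\textbf{Theorem \ref{thm:count}.} {\itshape\CountThm}
\medskip

In \cite{GOP} both results are proved by induction along sequences of Hecke transformations. The second also relies on the classification of very stable points and the intersection count for upward flows in \cite{HH}. Our proofs have no induction, and from \cite{HH} they quote only the description of limits by filtrations. We do not revisit the mirror bundle proposed in \cite[Section 6]{GOP}.

Several of the ideas below have earlier sources. Homogeneous coordinates at a fixed point go back to Białynicki-Birula \cite{BB}. Weight arguments of our kind show that attractors are coisotropic in \cite{BDMN} and that upward flows are Lagrangian in \cite[Section 2]{HH}. Mayeux \cite{May} defines an attractor for any monoid of weights and extends the Białynicki-Birula theorem to that setting. In his language, Proposition \ref{prop:linear} identifies $\cL_\alpha$ with a piece of the attractor of $S$. Proposition \ref{prop:subsheaves} is a one-step form of the Hecke description of upward flows in \cite[Sections 4 and 5]{HH}, and its local computations resemble those for cells of the Hilbert scheme of points \cite{ES}. Finally, the pointwise trace condition, the traceless factorizations, the polynomials $R_i$ and the final enumeration in Section \ref{sec:generic} come from \cite{GOP}. What we add there is that the traces, taken with multiplicities, are the velocity itself.

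Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:main} proves Theorem \ref{thm:main} and is independent of what follows. Section \ref{sec:chains} computes the velocity in type $(1,\ldots,1)$ and proves Theorem \ref{thm:nil}. Section \ref{sec:generic} proves Theorem \ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The moduli space and the Hitchin map}

Let $K$ be the canonical bundle of $X$. An $\SL(n,\C)$-Higgs bundle consists of a rank $n$ vector bundle $E$ with trivial determinant and a traceless map $\Phi:E\to EK$. The moduli space $\cM$ of polystable Higgs bundles is a normal quasi-projective variety, on which $\C^*$ acts algebraically by $t\cdot(E,\Phi)=(E,t\Phi)$. The stable locus is open, invariant and smooth, and it carries a holomorphic symplectic form $\omega$ with
\begin{equation}\label{eq:omega}
t^*\omega=t\,\omega.
\end{equation}
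The Hitchin map $h:\cM\to\cA=\bigoplus_{j=2}^nH^0(K^j)$ records the coefficients of the characteristic polynomial
\[\chi=\lambda^n+a_2\lambda^{n-2}+\cdots+a_n\]
of $\Phi$. It is proper and equivariant, so $\lim_{t\to0}t\cdot p$ exists for every $p\in\cM$. For these facts see \cite{Hit,Nit,Sim94}.

Sumihiro's theorem \cite[Theorem 1]{Sum} states that a normal quasi-projective variety with an action of a connected linear algebraic group embeds equivariantly in the projective space of a finite-dimensional representation. We fix such a locally closed embedding
\begin{equation}\label{eq:embedding}
\cM\subset\PP(V),\qquad V=\bigoplus_{j\in\Z}V_j,
\end{equation}
where $t$ acts on $V_j$ as $t^j$.

\subsection{\texorpdfstring{Fixed points of the $\C^*$-action}{Fixed points of the C*-action}}

Let $\cE$ be a stable fixed point. By \eqref{eq:omega}, the form $\omega$ pairs $T^j_\cE\cM$ trivially with $T^k_\cE\cM$ unless $j+k=1$. As $\omega$ is non-degenerate,
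\begin{equation}\label{eq:pairing}
\dim T^j_\cE\cM=\dim T^{1-j}_\cE\cM.
\end{equation}
As for any $\C^*$-action on a smooth variety, the fixed locus is smooth at $\cE$, with tangent space $T^0_\cE\cM$.

The rest of this subsection is not needed until Section \ref{sec:chains}. By \cite[Lemma 4.1]{Sim92}, we have $\cE=(G_1\oplus\cdots\oplus G_l,\overline\Phi)$ with $\overline\Phi(G_k)\subset G_{k+1}K$. Let $\End_j$ be the bundle of traceless endomorphisms which send each $G_k$ to $G_{k-j}$. Conjugation by the automorphism acting as $t^{-k}$ on $G_k$ multiplies $\End_j$ by $t^j$, and so carries $t\overline\Phi$ back to $\overline\Phi$. The description of first order deformations by hypercohomology \cite{BR} therefore gives
\begin{equation}\label{eq:complex}
T^j_\cE\cM=\mathbb H^1\Bigl(\End_j\xrightarrow{\ [\overline\Phi,-]\ }\End_{j-1}\otimes K\Bigr).
\end{equation}

The \emph{upward flow} $W^+_\cE$ is the set of points with limit $\cE$ as $t\to0$.

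\begin{prop}[{\cite[Proposition 3.4]{HH}}]\label{prop:filtration}
Let $\cE$ be a stable fixed point. A Higgs bundle $(E,\Phi)$ lies in $W^+_\cE$ if and only if it has a filtration by subbundles $0=E_0\subsetneq\cdots\subsetneq E_l=E$, with $\Phi(E_k)\subset E_{k+1}K$, whose associated graded Higgs bundle is isomorphic to $\cE$. This filtration is unique.
\end{prop}

We call $E_\bullet$ the \emph{Simpson filtration}. A Higgs bundle with such a filtration is automatically stable, since the associated graded of a destabilizing subsheaf would destabilize $\cE$.

\section{Zero velocity Lagrangians}\label{sec:main}

\subsection{Linear equations}

For $p\in\cM$, let $\gamma_p:\C\to\cM$ be the extension of the orbit map $t\mapsto t\cdot p$.

\begin{deff}[{\cite[Definition 3.4]{GOP}}]
The \emph{zero velocity locus} of a fixed component $F_\alpha$ is
\[\cL_\alpha=\{p\in\cM\mid\gamma_p(0)\in F_\alpha,\ \gamma_p'(0)=0\}.\]
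The \emph{limit map} $\pi:\cL_\alpha\to F_\alpha$ sends $p$ to $\gamma_p(0)$. Its fiber over $\cE$ is denoted by $\cL_\cE$.
\end{deff}

The fixed locus of $\PP(V)$ is the disjoint union of the $\PP(V_j)$, so the connected set $F_\alpha$ lies in one of them. Twisting $V$ by a character does not change the action on $\PP(V)$, and we may therefore assume that $F_\alpha\subset\PP(V_0)$. We write $v=\sum v_j$ with $v_j\in V_j$, and recall that $S=\{0,2,3,\ldots\}$.

\begin{prop}\label{prop:linear}
We have
\[\cL_\alpha=\{[v]\in\cM\mid v_j=0\text{ for all }j\notin S,\ v_0\ne0,\ [v_0]\in F_\alpha\},\qquad\pi[v]=[v_0].\]
In particular, $\cL_\alpha$ is invariant and locally closed, and $\pi$ is a morphism.
\end{prop}

\begin{proof}
The limit of $t\cdot[v]=[\sum t^jv_j]$ is the class of the non-zero component of lowest weight. If it lies in $F_\alpha$, that weight is $0$ and
\[\gamma_{[v]}(t)=[v_0+tv_1+t^2v_2+\cdots].\]
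The derivative at $0$ vanishes exactly when $v_1\in\C v_0$, that is, when $v_1=0$.
\end{proof}

\subsection{The Lagrangian fibration}

A function or differential form $\eta$ has \emph{weight} $w$ if $t^*\eta=t^w\eta$.

\begin{lemma}\label{lem:weights}
Let $x_1,\ldots,x_d$ be holomorphic coordinates centered at a fixed point, of weights $w_1,\ldots,w_d$. Every holomorphic function or form $\eta$ of weight $w\notin S$ restricts to zero, near that point, on the submanifold $\{x_k=0\text{ whenever }w_k\notin S\}$.
\end{lemma}

\begin{proof}
The Taylor series of the restriction involves only the $x_k$ and $dx_k$ with $w_k\in S$. Since $S$ contains $0$ and is closed under addition, each monomial in these has weight in $S$. But only monomials of weight $w$ can occur.
\end{proof}

\begin{theorem}\label{thm:main}
\MainThm
\end{theorem}

\begin{proof}
The first assertion is part of Proposition \ref{prop:linear}. Fix $\cE\in F^s_\alpha$. Choose a linear form $\ell$ on $V_0$ which does not vanish at $\cE$, and extend it by zero to the other $V_j$. With $\cE$ as origin, the affine chart $\{\ell\ne0\}$ of $\PP(V)$ is the representation $\ker\ell$. It therefore has linear coordinates $x_1,\ldots,x_e$ of some weights $w_1,\ldots,w_e$. Number them so that $x_1,\ldots,x_d$ are local coordinates on $\cM$ at $\cE$.

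By Proposition \ref{prop:linear}, the equations of $\cL_\alpha$ in $\cM$ near $\cE$ are
\begin{equation}\label{eq:local}
x_k=0\quad\text{for all }k\le e\text{ with }w_k\notin S.
\end{equation}
The condition $[v_0]\in F_\alpha$ is automatic here, since the limit $[v_0]$ is a fixed point of $\cM$ close to $\cE$. By Lemma \ref{lem:weights}, the equations with $k>d$ follow from those with $k\le d$. Thus $\cL_\alpha$ is a submanifold near $\cE$, and
\[T_\cE\cL_\alpha=\bigoplus_{j\in S}T^j_\cE\cM.\]
By the same lemma, $\omega$ vanishes on this submanifold, because $1\notin S$. Its dimension is $d/2$ by \eqref{eq:pairing}, because $j\mapsto1-j$ exchanges $S$ with $\Z\setminus S$. So $\cL_\alpha$ is smooth and Lagrangian near $\cE$. The action preserves $\cL_\alpha$, rescales $\omega$, and moves any point of $\cL_\cE$ arbitrarily close to $\cE$. Hence $\cL_\alpha$ is smooth and Lagrangian at every point over $F^s_\alpha$.

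It remains to trivialize $\pi$ near $\cE$. Let $y=(y_1,\ldots,y_r)$ list the $x_k$ with $k\le d$ and $w_k\ge2$, and let $\C^*$ act on $\C^r$ with these weights. Put $U=F^s_\alpha\cap\{\ell\ne0\}$. Since $\ell(v)=\ell(v_0)$, the set $\pi^{-1}(U)$ lies in our chart, and we have an equivariant morphism
\[\psi=(\pi,y):\pi^{-1}(U)\longrightarrow U\times\C^r.\]
It sends $u\in U$ to $(u,0)$. Its differential at $\cE$ is invertible, because $T_\cE U=T^0_\cE\cM$ and $dy$ is an isomorphism on $\bigoplus_{j\ge2}T^j_\cE\cM$. Shrink $U$ to the Zariski open set of points $u$ at which $d\psi$ is invertible. Then $\psi$ maps a neighborhood of each $u\in U$ biholomorphically onto a neighborhood of $(u,0)$. On either side, a small enough $t$ moves any finite set of points over $u$ into that neighborhood. By equivariance, $\psi$ is injective, surjective and everywhere locally biholomorphic. It is therefore an isomorphism of varieties.
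\end{proof}

\begin{rmk}\label{rmk:singular}
The equations \eqref{eq:local} are also valid at a strictly polystable $\cE\in F_\alpha$. They are linear, so with the scheme structure they define, the Zariski tangent space of $\cL_\alpha$ is still $\bigoplus_{j\in S}T^j_\cE\cM$. In this sense the tangent formula holds on all of $F_\alpha$.

The fibration property does not extend. Take $n=2$ and let $F_\alpha$ be the component $\Phi=0$. At a stable bundle only the weights $0$ and $1$ occur, so $\cL_\cE$ is a point. Now let $p=(\cO\oplus\cO,\operatorname{diag}(s,-s))$ with $s\in H^0(K)$. Exchanging the summands gives $\gamma_p(-t)=\gamma_p(t)$, and so $\gamma_p'(0)=0$. Since $h(p)=-s^2$, the fiber over the trivial bundle has positive dimension.
\end{rmk}

\section{\texorpdfstring{Fixed point components of type $(1,\ldots,1)$}{Fixed point components of type (1,...,1)}}\label{sec:chains}

\subsection{Chains of line bundles}

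A fixed point $\cE$ has type $(1,\ldots,1)$ if it is a sum of line bundles $L_1\oplus\cdots\oplus L_n$, with Higgs field given by non-zero maps $\Phi_i:L_i\to L_{i+1}K$. Let $\delta_i$ be the divisor of $\Phi_i$ and let $m_i$ be its degree. Then
\begin{equation}\label{eq:Lk}
L_k\cong L_nK^{n-k}(-\delta_k-\cdots-\delta_{n-1}),
\end{equation}
and the determinant condition reads $L_n^n\cong K^{-n(n-1)/2}(\sum_ii\delta_i)$. The only non-zero invariant subbundles are the $L_k\oplus\cdots\oplus L_n$. So a polystable chain is stable, and stability depends only on $m=(m_1,\ldots,m_{n-1})$.

Let $F_m\subset\cM$ be the locus of such fixed points with degrees $m$. If it is non-empty, then each tuple of effective divisors of these degrees comes from exactly $n^{2g}$ of its points, one for each choice of the $n$-th root $L_n$. The locus $F_m$ is what is called a component of type $(1,\ldots,1)$ in \cite[Section 4.1]{GOP}. It may be a union of several connected components, as happens for $m=0$, and we put $\cL_m=\bigcup_{\cE\in F_m}\cL_\cE$.

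For the rest of this section we fix $\cE\in F_m$.

\subsection{The velocity as a trace}

Let $(E,\Phi)\in W^+_\cE$, with Simpson filtration $E_\bullet$. The map $E_i\to(E/E_i)K$ induced by $\Phi$ factors through $\Phi_i$. Hence $\Phi$ preserves $E_i$ over the possibly non-reduced subscheme $\delta_i$, and we can define
\[\tau_i=\tr\bigl(\Phi\text{ on }E_i|_{\delta_i}\bigr)\in H^0(K|_{\delta_i}).\]

\begin{prop}\label{prop:velocity}
There is an isomorphism $T^1_\cE\cM\cong\bigoplus_iH^0(K|_{\delta_i})$ under which $\gamma'_{(E,\Phi)}(0)=(\tau_1,\ldots,\tau_{n-1})$. In particular, $(E,\Phi)\in\cL_\cE$ if and only if all the $\tau_i$ vanish.
\end{prop}

\begin{proof}
Identify $\End_0\otimes K$ with $K^{\oplus(n-1)}$ by taking, as $i$-th coordinate, the sum of the first $i$ diagonal entries. For $j=1$, the complex in \eqref{eq:complex} becomes
\[\bigoplus_{i=1}^{n-1}\Hom(L_{i+1},L_i)\longrightarrow K^{\oplus(n-1)},\qquad(\sigma_i)\longmapsto(-\sigma_i\Phi_i).\]
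This map is injective with cokernel $\bigoplus_iK|_{\delta_i}$, which gives the isomorphism. It sends a \v Cech cocycle $(\beta,\varphi)$ to the image of $\varphi$ in the cokernel.

Now split $E_\bullet$ over the members of an open cover of $X$. The transition functions and the local Higgs fields take the form
\[1+\beta_1+\beta_2+\cdots,\qquad\overline\Phi+\varphi_0+\varphi_1+\cdots,\]
with $\beta_j$ in $\End_j$ and $\varphi_j$ in $\End_j\otimes K$. After conjugation by $\operatorname{diag}(t^{-1},\ldots,t^{-n})$, those of $(E,t\Phi)$ are
\[1+t\beta_1+t^2\beta_2+\cdots,\qquad\overline\Phi+t\varphi_0+t^2\varphi_1+\cdots.\]
This is a family over $\C$ with central fiber $\cE$, so the velocity is the class of $(\beta_1,\varphi_0)$. The $i$-th coordinate of $\varphi_0$ is the trace of the upper left $i\times i$ block of $\Phi$, and its restriction to $\delta_i$ is $\tau_i$.
\end{proof}

\subsection{Hecke transformations of the companion matrix}

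Fix any $a\in\cA$, with polynomial $\chi$. Let $H=\bigoplus_{k=1}^nL_nK^{n-k}$, with Higgs field $\Phi_a$ the companion matrix of $\chi$, and let $H_k$ be the sum of the first $k$ summands. In local trivializations of $K$ and $L_n$, we have $H=\cO[\lambda]/(\chi)$, the field $\Phi_a$ is multiplication by $\lambda$, and $H_k$ consists of the polynomials of degree less than $k$.

\begin{deff}
A $\Phi_a$-invariant subsheaf $E\subset H$ is \emph{adapted} if the sheaves $E_k=E\cap H_k$ satisfy
\[E_k/E_{k-1}=(H_k/H_{k-1})(-\delta_k-\cdots-\delta_{n-1}),\qquad k=1,\ldots,n.\]
\end{deff}

\begin{prop}\label{prop:subsheaves}
The map $E\mapsto(E,\Phi_a|_E)$ is a bijection from the set of adapted subsheaves onto $W^+_\cE\cap h^{-1}(a)$, and $E\cap H_\bullet$ is the Simpson filtration.
\end{prop}

\begin{proof}
By \eqref{eq:Lk}, an adapted subsheaf has associated graded $\cE$. So it lies in $W^+_\cE\cap h^{-1}(a)$ by Proposition \ref{prop:filtration}.

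Conversely, let $(E,\Phi)$ be a point of this intersection and let $q:E\to L_n$ be the last quotient of its Simpson filtration. Consider
\[\iota_E=(q\Phi^{n-1},\ldots,q\Phi,q):E\longrightarrow\bigoplus_{k=1}^nL_nK^{n-k}.\]
This map is triangular: its $k$-th component kills $E_{k-1}$ and induces $\Phi_{n-1}\cdots\Phi_k$ on $L_k$. By the Cayley--Hamilton theorem, $\iota_E$ intertwines $\Phi$ with a Higgs field on the target which depends only on $a$. The same construction applies to $(H,\Phi_a)$, and $\iota_H$ is triangular with diagonal entries $1$. Hence $\iota_H^{-1}\iota_E$ embeds $(E,\Phi)$ in $(H,\Phi_a)$ as an adapted subsheaf.

The image depends only on the isomorphism class of $(E,\Phi)$, since $q$ is unique up to a scalar. If $E$ was an adapted subsheaf to begin with, then $\iota_E=\iota_H|_E$ and we recover $E$.
\end{proof}

An adapted subsheaf equals $H$ away from the $\delta_i$, and its stalks at the remaining points can be chosen independently. By Proposition \ref{prop:velocity}, zero velocity is a condition on each stalk separately. When working at a point $c\in X$, we write $\cO$, $H$ and $E$ for the stalks, and $z$ for a local coordinate centered at $c$.

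\begin{lemma}\label{lem:factor}
Suppose that $c$ has multiplicity $\mu\ge1$ in $\delta_i$ and lies in no other $\delta_k$. Then the adapted stalks at $c$ are the ideals $(z^\mu,P)\subset H$, one for each monic factor
\[P=\lambda^i+b_1\lambda^{i-1}+\cdots+b_i\]
of $\chi$ in $(\cO/z^\mu)[\lambda]$. For this stalk, $\tau_i=-b_1$ at $c$.
\end{lemma}

\begin{proof}
An adapted stalk $E$ contains $z^\mu$, hence $z^\mu H$, and it contains a monic polynomial $P$ of degree $i$. Comparing graded pieces gives $E_i=z^\mu H_i$. The remainder on division by $P$ of any element of $E$, or of $\chi$, lies in $E_i$. So $E=(z^\mu,P)$, and $P$ divides $\chi$ modulo $z^\mu$.

Conversely, take such a factor $P$ and lift it to a monic polynomial over $\cO$. The quotient of $H$ by $E=(z^\mu,P)$ is $(\cO/z^\mu)[\lambda]/(P)$. So $E$ has the basis
\[z^\mu,\ z^\mu\lambda,\ \ldots,\ z^\mu\lambda^{i-1},\ P,\ \lambda P,\ \ldots,\ \lambda^{n-i-1}P\]
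and is adapted. Since $z^\mu P\in z^\mu E$, multiplication by $\lambda$ acts on $E_i/z^\mu E_i$ by the companion matrix of $P$. Thus $E$ determines $P$ modulo $z^\mu$, and $\tau_i=-b_1$.
\end{proof}

We call a monic polynomial \emph{traceless} if its second coefficient vanishes.

\subsection{\texorpdfstring{$Z$}{Z}-very stable fixed points}

Following \cite{GOP}, the fixed point $\cE$ is \emph{$Z$-very stable} if $\cL_\cE\cap h^{-1}(0)=\{\cE\}$.

\begin{theorem}\label{thm:nil}
\NilThm
\end{theorem}

\begin{proof}
Take $a=0$, so that $\chi=\lambda^n$. Let $\mu_k$ be the multiplicity of a point $c$ in $\delta_k$, and put $e_k=z^{\mu_k+\cdots+\mu_{n-1}}\lambda^{k-1}$. Then $\lambda e_k=z^{\mu_k}e_{k+1}$ for $k<n$ and $\lambda e_n=0$, so $e_1,\ldots,e_n$ span an adapted stalk with vanishing traces. By Propositions \ref{prop:velocity} and \ref{prop:subsheaves}, $\cE$ is $Z$-very stable if and only if this is the only such stalk at every $c$.

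Suppose that $c$ lies in $\delta_i$ and in $\delta_j$, with $i<j$. Replace $e_{j+1}$ by $e'=e_{j+1}+z^{-1}e_i$. The new basis spans a different submodule of $H$ with the same graded pieces. The only relations that change are
\[\lambda e_j=z^{\mu_j}e'-z^{\mu_j-1}e_i,\qquad\lambda e'=\lambda e_{j+1}+z^{\mu_i-1}e_{i+1}.\]
So this submodule is invariant and the matrix of $\lambda$ has zero diagonal. It is a second adapted stalk with vanishing traces.

Suppose instead that $c$ lies only in $\delta_i$, with multiplicity $\mu$. By Lemma \ref{lem:factor}, we must find the factorizations $\lambda^n=PQ$ modulo $z^\mu$ with $P$ traceless of degree $i$. Then $Q$ is traceless too. If $\mu=1$, then $P=\lambda^i$. If $i=1$ or $i=n-1$, one of the factors is $\lambda$, and again $P=\lambda^i$. In all other cases there is a second solution,
\[\lambda^n\equiv(\lambda^i+z^{\mu-1}\lambda^{i-2})(\lambda^{n-i}-z^{\mu-1}\lambda^{n-i-2})\pmod{z^\mu}.\qedhere\]
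\end{proof}

\section{Intersection with a generic fiber}\label{sec:generic}

Let $n\ge3$. On the hyperplane $\lambda_1+\cdots+\lambda_n=0$, consider the linear forms $\lambda_k-\lambda_l$ for $k<l$, and the forms $\lambda_J=\sum_{j\in J}\lambda_j$ for non-empty proper subsets $J\subset\{1,\ldots,n\}$. The only proportionalities among them are $\lambda_{J^c}=-\lambda_J$.

Let $R_i$ be the product of the $\lambda_J$ with $|J|=i$, where for $i=n/2$ we keep one subset from each complementary pair. It is symmetric: a transposition $(k\ l)$ multiplies it by $\pm1$, and the sign $-1$ would make $\lambda_k-\lambda_l$ one of its factors. Evaluating it on the roots of $\chi$ gives a section
\[R_i(a)\in H^0(K^{d_i}),\qquad d_i=\binom ni\ \text{ if }i\ne n/2,\qquad d_{n/2}=\frac12\binom n{n/2}.\]
We denote its zero set by $Z_i$, so that $Z_i=Z_{n-i}$. As a polynomial in the coefficients of $\chi$, $R_i$ is squarefree and vanishes exactly when $\chi$ has a traceless factor of degree $i$. Up to a constant, it is therefore the polynomial $R_{n,i}$ of \cite{GOP}.

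\begin{deff}\label{def:generic}
A point $a\in\cA$ is \emph{generic} if, for every $i$ and every $c\in Z_i$,
\begin{enumerate}
\item $c$ is a simple zero of $R_i(a)$;
\item the roots of $\chi$ at $c$ are distinct;
\item exactly one pair $\{J,J^c\}$, of any sizes, has $\lambda_J=0$ at $c$.
\end{enumerate}
\end{deff}

These are the conditions of \cite[Proposition 5.10]{GOP}, with the second and fourth merged into (3). The count below does not use the next lemma, which only justifies the terminology.

\begin{lemma}
The generic points contain a dense Zariski open subset of $\cA$.
\end{lemma}

\begin{proof}
Let $B$ be the total space of $\bigoplus_{j=2}^nK^j$, and let $Y\subset B$ be the zero locus of $R=\prod_{i\le n/2}R_i$. On the closed subset $Y'\subset Y$ where (2) or (3) fails, the roots satisfy two independent linear equations. So $Y'$ has codimension at least $2$ in $B$. Near a point of $Y\setminus Y'$, the map from roots to coefficients is locally invertible and $R$ is a unit times a single $\lambda_J$. So $dR\ne0$ there.

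The evaluation map $\cA\times X\to B$ is a submersion, because each $K^j$ is base point free. Hence the preimage of $Y'$ has codimension at least $2$ and does not dominate $\cA$, which gives (2) and (3) for general $a$. The preimage of $Y\setminus Y'$ is a smooth hypersurface with reduced equation $R(a)(c)=0$. By generic smoothness it is \'etale over a dense open subset of $\cA$, which gives (1).
\end{proof}

\begin{theorem}\label{thm:count}
\CountThm
\end{theorem}

\begin{proof}
Let $\cE\in F_m$ and $(E,\Phi)\in\cL_\cE\cap h^{-1}(a)$, and let $c$ have multiplicity $\mu\ge1$ in $\delta_i$. By Proposition \ref{prop:velocity}, the eigenvalues of $\Phi$ on the fiber of $E_i$ at $c$ sum to zero, so $c\in Z_i$. The point $c$ lies in no other $\delta_k$, because two strictly nested sets of roots with sum zero would contradict (3). Thus Lemma \ref{lem:factor} applies.

By (2), the roots $\lambda_j(z)$ of $\chi$ are holomorphic near $c$. By Hensel's lemma, the monic factors of degree $i$ modulo $z^\mu$ are the products $\prod_{j\in J}(\lambda-\lambda_j(z))$ with $|J|=i$. Such a factor is traceless exactly when $z^\mu$ divides $\lambda_J(z)$. Since $\lambda_J(z)$ divides $R_i(a)$, condition (1) forces $\mu=1$. We have shown that
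\begin{equation}\label{eq:admissible}
\text{the $\delta_i$ are reduced and pairwise disjoint, and $\delta_i\subset Z_i$.}
\end{equation}

Conversely, let $\cE\in F_m$ satisfy \eqref{eq:admissible}. By Propositions \ref{prop:velocity} and \ref{prop:subsheaves} and Lemma \ref{lem:factor}, a point of $\cL_\cE\cap h^{-1}(a)$ is the same as a choice, for each $i$ and each $c\in\delta_i$, of $i$ roots of $\chi$ at $c$ with sum zero. By (3), there is one choice if $i\ne n/2$ and there are two if $i=n/2$. So $\cE$ contributes one point for odd $n$, and $2^{m_{n/2}}$ points for even $n$.

It remains to count the fixed points satisfying \eqref{eq:admissible}. The sets $Z_i$ with $i\le n/2$ are pairwise disjoint by (3), and $|Z_i|=d_i(2g-2)$ by (1). For each $i<n/2$, we choose disjoint subsets $\delta_i$ and $\delta_{n-i}$ among the $\binom ni(2g-2)$ points of $Z_i$. For even $n$, we also choose $\delta_{n/2}$ among the $\binom n{n/2}(g-1)$ points of $Z_{n/2}$. Each tuple of divisors comes from $n^{2g}$ fixed points, and multiplying these numbers gives the formula.
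\end{proof}

\end{document}
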